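\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zp}{\mathbb{Z}_+}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bigno}{\bigskip\noindent}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Concavity and the Fredholm index of commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang proved that, for a Fredholm pair $(T_1,T_2)$ of commuting
operators, the dimension of the $i$th Koszul homology group of
$(T_1^k,T_2^k)$ is $e_ik^2+o(k^2)$ for an integer $e_i$, and that the
index is $e_2-e_1+e_0$.

\medskip

We prove this theorem by elementary linear algebra. The dimensions of
the homology groups of $(T_1^s,T_2^t)$ are concave in each exponent,
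and a nondecreasing concave sequence of integers has an integer slope
at infinity. The argument applies to any number of commuting linear
maps on any vector space.

\medskip

We then give short proofs of two companion results: Lech's formula,
and Fang's description of the Fredholm submodules of the symmetric
Fock space in two variables and of their indices.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Background and motivation}

The Fredholm index of a commuting tuple is, up to sign, the Euler
characteristic of its Koszul complex. The main theorem of Fang's paper
\cite[Theorem 3]{Fang} splits the index of a pair into three integers
\[
e_i=\lim_{k\to\infty}\frac{\dim H_iK(T_1^k,T_2^k)}{k^2},
\qquad i=0,1,2.
\]
The numerators need not be polynomials for large $k$. The difficulty
is to show that the limits nevertheless exist and are integers.

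We know of two earlier proofs. Fang passes to an associated graded
module and treats $e_0$ with Hilbert polynomials and Lech's limit
formula \cite{Lech}. He obtains $e_2$ by taking adjoints, and $e_1$ by
subtraction. The rule $e_i(T_1^s,T_2^t)=st\,e_i(T_1,T_2)$ comes from a
further argument with form ideals. Eschmeier \cite{E1} extended the
limit formula to Fredholm tuples of any length on Banach spaces. He
identifies the limits with the Samuel multiplicities of the stalks of
the coherent cohomology sheaves of $z-T$; see also \cite{E2},
\cite{E3}. Both proofs attach a Noetherian module to the operators and
then appeal to multiplicity theory.

The proof below needs no such module, and it uses neither adjoints nor
topology. We let the two exponents vary independently. When one is
fixed, the homology is built from kernels and cokernels of the powers
of a single map, so its dimension is concave in the other. Concavity
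survives a passage to the limit. We can therefore take the limits one
at a time, and obtain integers at each stage.

The ingredients are classical. The one variable facts belong to the
theory of ascent and descent \cite{Kaashoek}, \cite{Grabiner}, and
underlie Fang's treatment of a single operator \cite{Fred}. Removing
one variable by passing to its kernel and cokernel is the basis of the
multiplicity theory of Wright and Northcott
\cite[Chapter 7]{Northcott}, and is also used in \cite{Fang}. What we
add is the observation that concavity in each exponent yields the
whole theorem, integrality included. We have not found this
observation in the literature.

\subsection{Organization}

The complete proof of the main theorem (Theorem \ref{T:main}) is
contained in Subsections \ref{S:one} and \ref{S:index}. It does not
depend on anything that follows.

Subsection \ref{S:induction} extends the theorem to $d$ operators, and
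Subsection \ref{S:Lech} identifies $e_0$ with the Samuel multiplicity.
Section \ref{S:Fock} treats the application to the symmetric Fock
space. Section \ref{S:end} comments on the scope of the method.

\subsection{The one variable case}\label{S:one}

Let $\zp=\{0,1,2,\dots\}$. Dimensions take values in
$\zp\cup\{\infty\}$. We call a function $f:\zp\to[0,\infty]$
\emph{concave} if $f(0)=0$ and
\[
f(n)=a_1+\cdots+a_n,\qquad\text{where }\
\infty\ge a_1\ge a_2\ge\cdots\ge0 .
\]
Sums and positive multiples of concave functions are concave. For
finite-valued $f$ the condition says that $f(0)=0$ and
$0\le f(n+1)-f(n)\le f(n)-f(n-1)$ for $n\ge1$. Hence it also passes to
finite pointwise limits.

\begin{lemma}\label{L:one}
{\rm (a)} If $f$ is concave, then $f(n)/n$ is nonincreasing. If in
addition $f$ has values in $\zp$, then $\lim_n f(n)/n\in\zp$.

{\rm (b)} For any linear map $S$ on a vector space $W$, the functions
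$\dim\ker S^n$ and $\dim\coker S^n$ are concave in $n$.
\end{lemma}

\noindent\textbf{Proof.} (a) The averages of the nonincreasing
sequence $(a_n)$ decrease to $\lim a_n$. A nonincreasing sequence in
$\zp$ is eventually constant.

(b) Take $a_n=\dim(\ker S^n/\ker S^{n-1})$ in the first case, and
$a_n=\dim(S^{n-1}W/S^nW)$ in the second. Both sequences are
nonincreasing, since $S$ induces an injection and a surjection
\[
\frac{\ker S^{n+1}}{\ker S^n}\hookrightarrow
\frac{\ker S^n}{\ker S^{n-1}},
\qquad
\frac{S^{n-1}W}{S^nW}\twoheadrightarrow\frac{S^nW}{S^{n+1}W}.
\qquad\square
\]

When $\ker S$ and $\coker S$ are finite dimensional, put
$\ind S=\dim\ker S-\dim\coker S$. The index of linear maps is additive
under composition, so
\begin{equation}\label{E:power}
\ind S^n=n\,\ind S .
\end{equation}

\section{Algebraic theory: Koszul complexes of powers}

\subsection{The Fredholm index of a pair}\label{S:index}

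Let $A,B$ be commuting linear maps on a vector space $V$. Their Koszul
complex $K(A,B)$, in degrees $2,1,0$, is
\[
0\to V\xrightarrow{\ u\mapsto(-Bu,\,Au)\ }V\oplus V
\xrightarrow{\ (x,y)\mapsto Ax+By\ }V\to0 .
\]
Interchanging $A$ and $B$ gives an isomorphic complex. For a commuting
pair $T=(T_1,T_2)$ put
\[
h_i(s,t)=\dim H_iK(T_1^s,T_2^t),\qquad s,t\in\zp .
\]
The pair is \emph{Fredholm} if the three numbers $h_i(1,1)$ are
finite, and then $\ind T=h_2(1,1)-h_1(1,1)+h_0(1,1)$. No closures are
taken, so for Hilbert space operators these are the definitions of
\cite{Fang}. We write $S|W$ for the map induced by $S$ on a subspace
or quotient $W$.

\begin{lemma}\label{L:key}
Fix $s$, and let $N=\ker T_1^s$ and $Q=\coker T_1^s$. Then
\begin{equation}\label{E:key}
\begin{aligned}
h_2(s,t)&=\dim\ker(T_2^t|N),\\
h_1(s,t)&=\dim\coker(T_2^t|N)+\dim\ker(T_2^t|Q),\\
h_0(s,t)&=\dim\coker(T_2^t|Q).
\end{aligned}
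\end{equation}
Consequently each $h_i$ is concave in each of its two variables.
\end{lemma}

\noindent\textbf{Proof.} Put $A=T_1^s$ and $B=T_2^t$. The first and
last formulas say that $H_2=\ker A\cap\ker B$ and $H_0=V/(AV+BV)$.

The rule $(x,y)\mapsto y+AV$ maps $H_1$ onto $\ker(B|Q)$. A cycle
$(x,Au)$ is homologous to $(x+Bu,0)$, so the kernel of this map
consists of the classes of the cycles $(x,0)$, $x\in N$. Such a cycle
is a boundary exactly when $x\in BN$. The kernel is thus $N/BN$, which
gives the middle formula.

Since $N$ and $Q$ do not depend on $t$, Lemma \ref{L:one}(b) gives
concavity in $t$. Concavity in $s$ follows by symmetry.
$\quad\square$

\bigskip

For bounded operators on a Hilbert space, the next statement is
\cite[Theorem 3]{Fang}.

\begin{theorem}\label{T:main}
Let $T=(T_1,T_2)$ be a Fredholm pair of commuting linear maps on a
vector space. Then all the pairs $(T_1^s,T_2^t)$ are Fredholm, and the
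following hold.
\begin{itemize}
\item[(i)] For $i=0,1,2$ the limit
\[
e_i=e_i(T)=\lim_{k\to\infty}\frac{h_i(k,k)}{k^2}
\]
exists and is a nonnegative integer.
\item[(ii)] $\ind T=e_2-e_1+e_0$.
\item[(iii)] $e_i(T_1^s,T_2^t)=st\,e_i(T_1,T_2)$ for all $s,t\in\zp$.
\end{itemize}
Already for bounded operators on a Hilbert space, each $e_i$ can be
positive, and each $h_i(k,k)$ can fail to be eventually polynomial.
\end{theorem}

\noindent\textbf{Proof.} (i) By Lemmas \ref{L:key} and
\ref{L:one}(a), the ratio $h_i(s,t)/st$ is nonincreasing in each of
$s,t\ge1$. In particular $h_i(s,t)\le st\,h_i(1,1)<\infty$, and the
limit
\begin{equation}\label{E:inf}
e_i=\lim_{\min(s,t)\to\infty}\frac{h_i(s,t)}{st}
=\inf_{s,t\ge1}\frac{h_i(s,t)}{st}
\end{equation}
exists. By Lemma \ref{L:one}(a), for each $t$ the number
\[
g(t)=\lim_{s\to\infty}\frac{h_i(s,t)}{s}
=\inf_{s\ge1}\frac{h_i(s,t)}{s}
\]
lies in $\zp$. The function $g$ is concave, being a pointwise limit of
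concave functions. A second application of Lemma \ref{L:one}(a) shows
that $e_i=\inf_{t\ge1}g(t)/t$ lies in $\zp$.

(ii) Let $\chi=h_2-h_1+h_0$. All four dimensions on the right of
(\ref{E:key}) are now known to be finite, so by (\ref{E:power}),
\[
\chi(s,t)=\ind(T_2^t|N)-\ind(T_2^t|Q)=t\,\chi(s,1).
\]
By symmetry $\chi(s,1)=s\,\chi(1,1)$. Thus $\chi(k,k)=k^2\ind T$.
Divide by $k^2$ and let $k\to\infty$.

(iii) The left side is $\lim_k h_i(sk,tk)/k^2$. For $s,t\ge1$ this is
$st\,e_i$, by (\ref{E:inf}). If $st=0$, then $h_i(sk,tk)=0$ for all
$k$.

The last assertion is shown by the two examples below.
$\quad\square$

\bigno\textbf{Example.} Let $U$ be the unilateral shift on $\ell^2$.
By (\ref{E:key}), the pairs
\[
(U\otimes1,\,1\otimes U),\qquad(U\otimes1,\,1\otimes U^*),\qquad
(U^*\otimes1,\,1\otimes U^*)
\]
have $(h_0,h_1,h_2)$ equal to $(st,0,0)$, $(0,st,0)$ and $(0,0,st)$,
respectively. By taking direct sums we realize every triple in $\zp^3$
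as $(e_0,e_1,e_2)$.

\bigno\textbf{Example} (from \cite{Fang}). On $\ell^2\oplus\ell^2$ let
$T_1(x,y)=(Ux,Uy)$ and $T_2(x,y)=(U^2y,x)$. These operators commute,
and $T_2^2=T_1^2$. The sum of the ranges of $T_1^k$ and $T_2^k$ is
$U^k\ell^2\oplus U^k\ell^2$ for even $k$, and
$U^k\ell^2\oplus U^{k-1}\ell^2$ for odd $k$. So $h_0(k,k)$ is $2k$ for
even $k$ and $2k-1$ for odd $k$. In (\ref{E:key}) we have $N=0$ and
$\dim Q<\infty$, so the pair is Fredholm and $h_1=h_0$. The adjoint
pair is Fredholm by (\ref{E:key}) as well, and its $h_2(k,k)$ is this
same function of $k$.

\subsection{Induction on the number of operators}\label{S:induction}

The proof did not use the index to reach the middle homology group, so
it extends to longer tuples. Let $T=(T_1,\dots,T_d)$ be commuting
linear maps on $V$. For $n\in\zp^d$ put
\[
T^{[n]}=(T_1^{n_1},\dots,T_d^{n_d}),\qquad
h_i(n)=\dim H_iK(T^{[n]}).
\]
The tuple is Fredholm if every $H_iK(T)$ is finite dimensional, and
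then $\ind T=\sum_i(-1)^{d-i}\dim H_iK(T)$.

\begin{theorem}\label{T:d}
Fix $i$, and suppose that $\dim H_iK(T)<\infty$. Then
\[
e_i(T)=\lim_{\min n_j\to\infty}\frac{h_i(n)}{n_1\cdots n_d}
=\inf_{n_1,\dots,n_d\ge1}\frac{h_i(n)}{n_1\cdots n_d}
\]
exists and lies in $\zp$, and $e_i(T^{[n]})=n_1\cdots n_d\,e_i(T)$.
If $T$ is Fredholm, then $\ind T=\sum_i(-1)^{d-i}e_i(T)$.
\end{theorem}

\noindent\textbf{Proof.} Fix $j$, and let $W_p$ be the $p$th Koszul
homology group of the tuple $T^{[n]}$ with its $j$th entry deleted.
The complex $K(T^{[n]})$ is the mapping cone of $T_j^{n_j}$ on the
Koszul complex of this shorter tuple \cite[Chapter 17]{Eisenbud}. The
long exact sequence of the cone gives
\begin{equation}\label{E:cone}
h_i(n)=\dim\coker(T_j^{n_j}|W_i)+\dim\ker(T_j^{n_j}|W_{i-1}).
\end{equation}
So $h_i$ is concave in each variable. As before, this gives
finiteness, the equality of limit and infimum, and the formula for
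$e_i(T^{[n]})$.

Suppose $f:\zp^d\to\zp$ is concave in each variable. Then
$\lim_{n_1\to\infty}f(n)/n_1$ is a function of the same kind in $d-1$
variables. Starting from $h_i$ and repeating this $d$ times, we find
that $e_i(T)\in\zp$.

If $T$ is Fredholm, then (\ref{E:cone}) expresses $\ind T^{[n]}$ as an
alternating sum of the numbers $\ind(T_j^{n_j}|W_p)$. By
(\ref{E:power}) it is proportional to each $n_j$. Hence
$\ind T^{[n]}=n_1\cdots n_d\ind T$, and the index formula follows.
$\quad\square$

\subsection{Lech's formula}\label{S:Lech}

From now on the scalars are complex. Regard $V$ as a module over
$\cc[z_1,\dots,z_d]$, with $z_j$ acting as $T_j$, and let
$I=(z_1,\dots,z_d)$. The \emph{Samuel multiplicity} of $V$ is
\[
e(I,V)=d!\lim_{k\to\infty}\frac{\dim V/I^kV}{k^d}.
\]
Although Theorem \ref{T:main} no longer depends on Lech's formula, we
want it for Section \ref{S:Fock}; compare
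\cite[Theorems 4 and 8]{Fang}. The proof is a version of the familiar
count of monomials used in \cite{Lech} and \cite{Fang}. For related
monomial filtrations of Noetherian modules, see Hochster and Strahan
\cite{HS}.

\begin{theorem}\label{T:Lech}
If $\dim V/IV<\infty$, then $e(I,V)$ exists and equals $e_0(T)$.
\end{theorem}

\noindent\textbf{Proof.} Order $\zp^d$ first by total degree and then
lexicographically. This order $\prec$ is compatible with addition.
Write $T^\beta=T_1^{\beta_1}\cdots T_d^{\beta_d}$, and put
\[
V_\alpha=\sum_{\beta\succeq\alpha}T^\beta V,\qquad
V'_\alpha=\sum_{\beta\succ\alpha}T^\beta V,\qquad
c(\alpha)=\dim V_\alpha/V'_\alpha .
\]
The map $T^\gamma$ induces a surjection of $V_\alpha/V'_\alpha$ onto
$V_{\alpha+\gamma}/V'_{\alpha+\gamma}$. Therefore
$c(\alpha+\gamma)\le c(\alpha)\le c(0)=\dim V/IV$. Let $e=c(\mu)$ be
the least value of $c$. Then $c=e$ on $\mu+\zp^d$, and so
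\begin{equation}\label{E:Samuel}
\dim V/I^kV=\sum_{|\alpha|<k}c(\alpha)=\frac{e\,k^d}{d!}+O(k^{d-1}).
\end{equation}
Thus $e(I,V)=e\le\dim V/IV$.

Let $J=(z_1^k,\dots,z_d^k)$. The images of the $V_\alpha$ form a
finite filtration of $V/JV$ that ends in $0$. The factor indexed by
$\alpha$ has dimension at most $c(\alpha)$, and it vanishes if some
$\alpha_j\ge k$. Hence
\[
\dim V/JV\le\sum_{\alpha_1,\dots,\alpha_d<k}c(\alpha)
=e\,k^d+O(k^{d-1}),
\]
so $e_0\le e$.

Conversely, apply the first paragraph to $(T_1^k,\dots,T_d^k)$. Since
$J^l\subset I^{kl}$, we get
\[
\dim V/JV\ge d!\lim_{l\to\infty}\frac{\dim V/J^lV}{l^d}
\ge d!\lim_{l\to\infty}\frac{\dim V/I^{kl}V}{l^d}=e\,k^d ,
\]
where the last step is (\ref{E:Samuel}). So $e_0\ge e$.
$\quad\square$

\section{Fredholm theory on the symmetric Fock space}\label{S:Fock}

Let $H^2$ be the symmetric Fock, or Drury--Arveson, space on the unit
ball of $\cc^2$. Its monomials are orthogonal, with
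$\|z^aw^b\|^2=a!\,b!/(a+b)!$, and unitary changes of variables
preserve its norm. Let $L$ be a Hilbert space and put
$\HH=H^2\otimes L$. Let $\M\subset\HH$ be a closed subspace invariant
under multiplication by $z$ and $w$. We use three standard facts.

\begin{itemize}
\item[(A)] Every $L$-valued formal power series $h$ satisfies
$\|h\|^2\le\|zh\|^2+\|wh\|^2$. Indeed, on a monomial of degree $n$ the
right side is $(n+2)/(n+1)$ times the left.

\item[(B)] If $\varphi$ is a multiplier of $H^2$, and $\varphi_n$ are
the Fej\'er means of its homogeneous expansion, then
$\varphi_nh\to\varphi h$ for all $h\in\HH$. Indeed, this is clear for
polynomials $h$, and the $\varphi_n$ are bounded in multiplier norm
because they are averages of rotations of $\varphi$.

\item[(C)] (McCullough--Trent \cite{MT}.) There are a Hilbert space
$E$ and a bounded multiplier $\Phi:H^2\otimes E\to\HH$ with range
$\M$. In particular the fibre $\M(\lambda)=\{f(\lambda):f\in\M\}$
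equals $\Phi(\lambda)E$.
\end{itemize}

The following is \cite[Theorem 11]{Fang}.

\begin{theorem}\label{T:Fock}
The pair $(M_z,M_w)$ of multiplications by $z$ and $w$ on $\M$ is
Fredholm if and only if $\dim\M/(z\M+w\M)<\infty$. In that case
\[
\ind(M_z,M_w)=e_0=e(I,\M).
\]
\end{theorem}

Like Fang, we study multiplication by $w$ on $\M/z\M$. His argument
uses boundary values of inner multipliers \cite{Greene}, the
Beurling--Lax--Halmos theorem and stabilized kernels \cite{Fred}. We
replace these with Cramer's rule. Determinants of multipliers are used
in a similar way in \cite[Subsection 3.3]{Fang}; see also
Gleason, Richter and Sundberg \cite{GRS}.

\bigno\textbf{Proof.} The condition says that $h_0(1,1)<\infty$, so it
is necessary. Assume that it holds and that $\M\ne0$.

\bigno\emph{Step 1. The fibres have bounded dimension.} Let $r$ be an
integer with $1\le r\le\dim\M(\lambda)$ for some $\lambda$. Choose
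bounded maps $X:\cc^r\to E$ and $Y:L\to\cc^r$ such that
$Y\Phi(\lambda)X$ is invertible. Put
\[
F=\Phi X,\qquad\Theta=YF,\qquad\Delta=\det\Theta .
\]
Then $F$ multiplies $H^2\otimes\cc^r$ into $\M$, and $\Delta$ is a
nonzero scalar multiplier. Let $m$ be its order of vanishing at the
origin. The adjugate matrix satisfies
$\Theta\adj(\Theta)=\Delta\cdot1$, so
$Y\M\supset\Delta\cdot(H^2\otimes\cc^r)$.

Let $P_k$ denote truncation of power series to degrees at most $k$.
The map $p\mapsto P_{k+m}(\Delta p)$ is injective on $\cc^r$-valued
polynomials of degree at most $k$. Hence
\begin{equation}\label{E:lower}
r\binom{k+2}{2}\le\dim P_{k+m}\M\le\dim\M/I^{k+m+1}\M ,
\end{equation}
and $r\le e(I,\M)<\infty$ by Theorem \ref{T:Lech}. From now on we take
$r=\max_\lambda\dim\M(\lambda)$.

\bigno\emph{Step 2. If $h\in\HH$ and $zh\in\M$, then
$\Delta h\in\M$.} It suffices to prove that
\begin{equation}\label{E:Cramer}
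\Delta h=F\adj(\Theta)\,Yh .
\end{equation}
Let $\lambda$ be a point at which $z\Delta$ does not vanish. Then
$h(\lambda)\in\M(\lambda)$. Also $F(\lambda)$ is injective, so its
range is $\M(\lambda)$ by the maximality of $r$. Write
$h(\lambda)=F(\lambda)v$. Both sides of (\ref{E:Cramer}) then take the
value $\Delta(\lambda)F(\lambda)v$ at $\lambda$. Such points are dense
in the ball, and (\ref{E:Cramer}) follows.

\bigno\emph{Step 3. The kernels on $\M/z\M$ stabilize.} A unitary
change of variables preserves $I$ and replaces the Koszul complex by
an isomorphic one. So it does not affect Fredholmness, the index, or
$e(I,\M)$. We may therefore assume that the lowest homogeneous part of
$\Delta$ has a value $c\ne0$ at $(0,1)$. Every monomial of
$\Delta-cw^m$ is then divisible by $z$ or by $w^{m+1}$.

Let $S$ be multiplication by $w$ on $Q=\M/z\M$. We claim that
$\ker S^{m+1}=\ker S^m$. Suppose that $w^{m+1}f=zg$ with $f,g\in\M$.
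Comparing coefficients, we find a formal power series $h$ with
\[
zh=f\in\M,\qquad w^{m+1}h=g\in\M .
\]
Since $zw^jh=w^jf\in\HH$ for all $j$, fact (A) shows successively that
$w^mh,\dots,wh,h$ belong to $\HH$. By Step 2, $\Delta h\in\M$. The
Fej\'er means of $\Delta-cw^m$ are polynomials in the ideal
$(z,w^{m+1})$, so they multiply $h$ into $\M$. By (B),
$(\Delta-cw^m)h\in\M$. Subtracting gives $w^mh\in\M$, whence
$w^mf\in z\M$. This proves the claim.

\bigno\emph{Step 4. Conclusion.} By Step 3, $\ker S^t\subset\ker S^m$
for all $t$. Taking $t=2m$ gives $\ker S^m\cap S^mQ=0$. Since $M_z$ is
injective, (\ref{E:key}) now yields $h_2=0$ and
\[
h_1(1,t)=\dim\ker S^t\le\dim Q/S^mQ=h_0(1,m)\le m\,h_0(1,1)
\]
for every $t$. So the pair is Fredholm, $e_2=0$, and $e_1=0$ by
(\ref{E:inf}). Theorems \ref{T:main} and \ref{T:Lech} give
$\ind(M_z,M_w)=e_0=e(I,\M)$. $\quad\square$

\section{Concluding remarks}\label{S:end}

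Theorem \ref{T:d} assumes only that one homology group is finite
dimensional, and it holds over any field. For Fredholm tuples on
Banach spaces, Eschmeier's method gives information that ours does
not: $e_i(T)$ is the generic value of $\dim H_iK(T-\lambda)$ for
$\lambda$ near $0$ \cite{E1}. That identification is not part of
Fang's theorem, and we have not reproved it.

Fang's results on Arveson's curvature are independent of the index
theorem. They rest on \cite{Greene} and on a limit formula for the
fibre dimension $r$ of a $\cc^N$-valued submodule $\M$ in $d$
variables \cite[Theorem 17]{Fang}. This formula can be read off from
Steps 1 and 2, which work for any $d$. For $h\in\M$, identity
(\ref{E:Cramer}) shows that $P_{k+m}Yh=0$ forces $P_kh=0$. Together
with the first inequality of (\ref{E:lower}), this gives
\[
r\binom{k-m+d}{d}\le\dim P_k\M\le r\binom{k+m+d}{d}\qquad(k\ge m),
\]
so that $r=d!\lim_k k^{-d}\dim P_k\M$. This is Fang's own determinant
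argument in condensed form, and we claim no novelty for it.

\end{document}
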